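# Robustness of dark-site photon bunching in disordered driven-dissipative cavity lattices of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study photon correlations on the dark sites of frustrated lattices described by the driven-dissipative Bose-Hubbard model. Simulations of six cavities have indicated that these correlations tolerate hopping disorder but not frequency disorder. We establish this difference analytically for Lieb chains of any length. At weak drive and nonlinearity and large hopping $J$, every dark site obeys $g^{(2)}\ge cU^2J^4/\gamma^6$, the scaling of the clean chain, for every realization of hopping disorder with a bounded ratio of couplings. Frequency disorder of width $W\le J$ instead reduces the intensity-weighted mean of $\sqrt{g^{(2)}}-1$ by a factor of order $\gamma/W$ or smaller. We also show that this sensitivity is not universal. For $J\to\infty$ at any fixed drive and nonlinearity, we derive a lower bound on the bunching that is independent of both kinds of disorder. On a given chain, the correlations fall as $W^{-6}$ or grow as $W^{6}$, according to the order of the weak-drive and large-hopping limits.

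## 1 Introduction

Arrays of nonlinear optical cavities realize interacting lattice bosons far from equilibrium, with a steady state set by the balance of driving and loss [1]. Their geometry can be designed to produce flat bands, as in micropillar Lieb lattices [2]. On a bipartite lattice with unequal sublattices, the flat band follows from chiral symmetry. It leaves the minority sites dark and survives random hopping [3,4].

Casteels *et al.* [5] predicted that a weak nonlinearity fills these dark sites with strongly bunched light. They treated three cavities analytically at weak drive and larger clean lattices numerically. Rota, Casteels and Ciuti [6] then simulated a disordered Lieb lattice with two unit cells. Averaging over 200 samples, they found that random frequencies reduce the bunching while random hoppings have little effect. Protection of the flat band is not enough to explain this, since disorder could also spoil the interference of the photon pairs that reach a dark site.

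Later work has reached larger lattices with positive-$P$ simulations [7] and has found antibunching under local driving [8]. Wang *et al.* [9] obtained $g^{(2)}-2\propto1/n$ in a linearized theory, at points where the mean field of one cavity is tuned to zero. In linear lattices, chiral symmetry is known to protect reservoir-engineered squeezing [10] and to lock the field quadratures of the two sublattices [11]. To our knowledge, no bound on dark-site correlations has been proved for a disordered interacting lattice.

In this paper we derive such bounds from the full master equation. Chiral symmetry turns the propagator of a photon pair into a stochastic matrix, so that pairs created at different sites add in phase. This gives robustness against hopping disorder at any size, sample by sample (Theorems 1 and 2). We then show that frequency disorder acts on the scale of the linewidth (Theorem 3). Finally, we find a regime in which the bunching survives frequency disorder and is even enhanced by it (Theorems 4 and 5).

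Sec. 2 introduces the model and the error estimates we need. Sec. 3 contains the results and their proofs, and Sec. 4 our conclusions.

## 2 Theoretical model

Let $\Lambda=A\cup B$ be a finite bipartite lattice without isolated sites, with dark sublattice $B$. In the frame of the pump ($\hbar=1$),

$$
\hat H=\sum_{x,y}H_{xy}s_x^\dagger s_y+\frac U2\sum_x s_x^{\dagger2}s_x^2+\sum_xF_x(s_x+s_x^\dagger),\qquad H=h+\delta .
$$

The real symmetric matrix $h$ couples $A$ to $B$, and $\delta$ is the diagonal matrix of cavity detunings. The drive $F$ is real and supported on $A$. We set $f=\max_x|F_x|$, and *weak drive* means $f\to0$ at fixed profile. Each cavity loses photons at rate $\gamma$, so observables evolve with

$$
\mathcal LX=i[\hat H,X]+\gamma\sum_x\Big(s_x^\dagger Xs_x-\tfrac12\{s_x^\dagger s_x,X\}\Big).
$$

We write $\kappa=\gamma/2$ and $u=U/\gamma$.

Our main example is the *Lieb chain*, a ring of $L\ge2$ cells in which $a_i$ is coupled to $b_i$ and $b_{i+1}$, and $c_i$ to $b_i$. Here $B=\{b_i\}$, and $F=f\mathbf 1_c$ drives the $c$-sites. The couplings are **arbitrary numbers in $[J,rJ]$**, where $r\ge1$ measures the hopping disorder. Their common sign is a gauge choice. The lattice of Ref. [6] is $L=2$. Below, $c$ and $C$ denote positive constants that depend only on $r$.

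By a steady state we mean a density matrix with finite photon-number moments such that $\langle\mathcal LX\rangle=0$ for all polynomials $X$ in the field operators. Our results hold for every such state. With $\|X\|=\langle X^\dagger X\rangle^{1/2}$, the observables are

$$
n_x=\|s_x\|^2,\qquad g^{(2)}_{xy}=\frac{\|s_xs_y\|^2}{n_xn_y}.
$$

We compare the steady state with the usual one- and two-photon amplitudes $\alpha$ and $\psi=\alpha\otimes\alpha+\chi$ [12], defined by

$$
(H-i\kappa)\alpha=-F,\qquad (H^{(2)}+U\Theta-i\gamma)\chi=-U\Theta(\alpha\otimes\alpha).\tag{1}
$$

Here $H^{(k)}$ is the sum of $H$ acting on each of $k$ indices, and $\Theta$ keeps the diagonal entries of a two-index tensor. We put $I_x=|\alpha_x|^2$.

To make the comparison uniform in the lattice size we use exponential weights, in the manner of Combes and Thomas [13]. Let $J_*=\max_x\sum_y|h_{xy}|$. Choose either $w_x(y)=(1+\gamma/4J_*)^{-\mathrm{dist}(x,y)}$ or $w\equiv1$, and set

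$$
V=\max_x\sum_yw_x(y)^2,\qquad \mu=4f\sqrt V/\gamma .
$$

The chain has at most four sites at each distance from $x$, so the better choice gives $V\le\min(3L,\,1+24rJ/\gamma)$.

**Proposition 1.** *Let $d_x=s_x-\alpha_x$. For all parameters,*

$$
\|d_x\|\le\varepsilon_1=4|u|V^{1/2}\mu^2(1+\mu),\qquad
\|d_xd_y-\chi_{xy}\|\le\varepsilon_2=80u^2V^3\mu^3(1+\mu)^3 .
$$

*Consequently*

$$
\big|\sqrt{n_x}-|\alpha_x|\big|\le\varepsilon_1,\qquad
\big|\|s_xs_y\|-|\psi_{xy}|\big|\le(|\alpha_x|+|\alpha_y|)\varepsilon_1+\varepsilon_2 .\tag{2}
$$

*Proof.* The generator obeys

$$
\mathcal L(X^\dagger Y)=(\mathcal LX)^\dagger Y+X^\dagger\mathcal LY+\gamma\sum_x[s_x,X]^\dagger[s_x,Y].\tag{3}
$$

If $X$ contains only annihilation operators, the last term vanishes, and stationarity gives $\mathrm{Re}\langle X^\dagger\mathcal LX\rangle=0$.

For an array of operators $X_{\mathbf y}$, $\mathbf y\in\Lambda^k$, define

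$$
\|X\|_w^2=\max_{\mathbf x}\sum_{\mathbf y}\prod_{j=1}^kw_{x_j}(y_j)^2\,\|X_{\mathbf y}\|^2 .
$$

Then $\max\|X_{\mathbf y}\|\le\|X\|_w\le V^{k/2}\max\|X_{\mathbf y}\|$. Suppose that the $X_{\mathbf y}$ contain only annihilation operators and that

$$
\mathcal LX=-(k\kappa+iH^{(k)}+iD)X+R,
$$

where $D$ multiplies each entry on the left by a Hermitian operator. Sum the identities $\mathrm{Re}\langle X_{\mathbf y}^\dagger\mathcal LX_{\mathbf y}\rangle=0$ with the weights. The term $D$ drops out. The Schur test bounds the matrix norm of $w_xHw_x^{-1}-H$ by $\gamma/4$, so $H^{(k)}$ cancels at most half of the damping $k\kappa$. By Cauchy-Schwarz,

$$
\|X\|_w\le\frac4{k\gamma}\|R\|_w .\tag{4}
$$

For $w\equiv1$ the factor 4 can be replaced by 2.

We apply (4) three times. First take $X=s^{\otimes k}$. The commutator of a monomial $S=s_{y_1}\cdots s_{y_k}$ with the interaction is a real function of the number operators times $S$, so it belongs to $D$. Only the drive enters $R$, and $\|R\|_w\le kf\sqrt V\|s^{\otimes(k-1)}\|_w$. Hence

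$$
\|s^{\otimes k}\|_w\le\mu^k,\qquad \sum_{\mathbf y}\|s_{y_1}\cdots s_{y_k}\|^2\le\nu^k,\qquad \nu=\frac4{\gamma^2}\sum_xF_x^2 .\tag{5}
$$

The second bound is the same argument with $w\equiv1$. Likewise $|\alpha_x|\le\mu$.

Next take $X=s^{\otimes k}\otimes d$ and put $M_k=\|X\|_w$. Besides the drive terms, $R$ now contains $-iUSs_z^\dagger s_z^2$. Since $\|s_z^\dagger Y\|^2=\|s_zY\|^2+\|Y\|^2$,

$$
\|Ss_z^\dagger s_z^2\|\le\mu^{k+3}+\mu^{k+2}+k\mu^{k+1}.
$$

This gives $M_0\le\varepsilon_1$ and $M_k\le\mu M_{k-1}+4|u|V^{(k+1)/2}\mu^{k+1}(1+\mu)^2$. By induction,

$$
M_k\le4(k+1)|u|V^{(k+1)/2}\mu^{k+1}(1+\mu)^2 .
$$

Finally take $X=d\otimes d-\chi$ and $D=U\Theta$. By (1),

$$
R_{yz}=-iU\big(2\,\mathbf 1_{y=z}\,\alpha_yd_y+s_y^\dagger s_y^2d_z+s_z^\dagger s_z^2d_y\big).
$$

Thus $\|R_{yz}\|\le2|U|(\mu M_0+M_2+M_3)\le40\gamma u^2V^2\mu^3(1+\mu)^3$, and (4) gives $\varepsilon_2$. The triangle inequality yields (2). ∎

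The second bound in (5) uses only the stationarity of functions of the total photon number. It therefore holds uniformly for models truncated in that number, and steady states in our sense exist by compactness.

The errors in (2) do not depend on $\delta$. Since $\alpha\propto f$ and $\psi\propto f^2$, they show that $g^{(2)}_{xy}\to|\psi_{xy}|^2/(I_xI_y)$ at weak drive whenever $I_xI_y\ne0$.

## 3 Results

We begin with hopping disorder. The central object is the matrix

$$
P_{xy}=\gamma\int_0^\infty e^{-\gamma\tau}\,\big|(e^{-iH\tau})_{xy}\big|^2\,d\tau ,
$$

which gives the probability that a photon created at $y$ is lost at $x$. It is a finite-lifetime version of the average mixing matrix of a quantum walk [14]. It is symmetric, its entries are nonnegative, and its rows sum to one.

We measure the bunching and the darkness of $B$ by

$$
\Gamma=\lim_{f\to0}\frac{\sum_Bn_x\sqrt{g^{(2)}_{xx}}}{\sum_Bn_x}=\frac{\sum_B|\psi_{xx}|}{\sum_BI_x},\qquad
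\mathcal D=\frac{\sum_\Lambda I_x}{\sum_BI_x},
$$

assuming that $\sum_BI_x>0$.

**Theorem 1.** *Consider any bipartite lattice with any real hoppings and $\delta=0$. Let $\eta_x=1$ on $B$ and $\eta_x=-1$ on $A$. For every $U$,*

$$
\eta_x\psi_{xx}=\big[(1+iuP)^{-1}I\big]_x .\tag{6}
$$

*For $|u|<1$, with $\lambda=\min_{y\in A}2(h^2)_{yy}/(\gamma^2+4\|h\|^2)$,*

$$
|u|\Big(\lambda-\frac{u^2}{1-u^4}\Big)\mathcal D\;\le\;\Gamma\;\le\;1+\frac{|u|}{1-|u|}\mathcal D .\tag{7}
$$

*The upper bound holds for every $\delta$.*

*Proof.* Equation (1) reads $(\gamma+iH^{(2)})\chi=-iU\Theta\psi$. Its diagonal entries give

$$
\psi_{xx}=\alpha_x^2-iu\sum_yK_{xy}\psi_{yy},\qquad K_{xy}=\gamma\int_0^\infty e^{-\gamma\tau}\big[(e^{-iH\tau})_{xy}\big]^2d\tau .
$$

Since $|K_{xy}|\le P_{xy}$, for $|u|<1$ we obtain

$$
\sum_x|\chi_{xx}|\le\frac{|u|}{1-|u|}\sum_xI_x,\qquad \max_x|\chi_{xx}|\le\frac{|u|}{1-|u|}\max_xI_x .\tag{8}
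$$

This proves the upper bound in (7).

Now let $\delta=0$. The real matrix $\cos h\tau$ preserves the sublattices, while the real matrix $\sin h\tau$ exchanges them. Hence $K_{xy}=\eta_x\eta_yP_{xy}$. Also $\alpha=-(h+i\kappa)(h^2+\kappa^2)^{-1}F$ is real on $B$ and imaginary on $A$, so $\alpha_x^2=\eta_xI_x$. This is the quadrature locking of Ref. [11], and (6) follows.

The imaginary part of (6) is $-u(PI-u^2P^3I+u^4P^5I-\cdots)_x$. Every $P^kI$ is nonnegative, so

$$
|\psi_{xx}|\ge|u|\Big[(PI)_x-\sum_{k\ge0}u^{4k+2}(P^{4k+3}I)_x\Big].\tag{9}
$$

For $y\in A$, averaging $\sin^2h\tau$ gives

$$
\sum_{x\in B}P_{xy}=\Big[\frac{2h^2}{\gamma^2+4h^2}\Big]_{yy}\ge\lambda .
$$

For $y\in B$, averaging $\cos^2h\tau$ gives at least $1/2\ge\lambda$. Summing (9) over $B$ and using $\sum_\Lambda P^kI=\sum_\Lambda I$ completes the proof. ∎

At weak nonlinearity, darkness therefore implies bunching, in any dimension and at any size. For example, the two-dimensional Lieb lattice with couplings in $[J,rJ]$ has $\lambda\ge4J^2/(\gamma^2+32r^2J^2)$.

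On the chain we can control each site separately, and at nonzero drive.

**Theorem 2.** *For every $r\ge1$ there are $c,C>0$ with the following property. Take a Lieb chain of any length, with any couplings in $[J,rJ]$ and $\delta=0$. If*

$$
J\ge C\gamma,\qquad 0<|u|\le c,\qquad |u|V^4\mu(1+\mu)^3\le c,
$$

*then every dark site $x$ satisfies*

$$
g^{(2)}_{xx}\ge\frac{c\,u^2}{\big[\gamma^2/J^2+u^2V^2\mu^2(1+\mu)^2\big]^2}.\tag{10}
$$

*In particular, $g^{(2)}_{xx}\ge cU^2J^4/(4\gamma^6)$ in a range of drives that does not depend on $L$ or on the realization.*

*Proof.* Strong disorder can make $\alpha$ vanish at some sites of $A$. We show that enough of them stay bright and that a photon starting on $B$ cannot avoid them.

*Step 1: amplitudes.* Let $T$ be the $A\times B$ block of $h$. Write $\alpha_A=-i(f/\kappa)v$ and $\alpha_B=-f\beta$. Equation (1) becomes

$$
v=\mathbf 1_c-T\beta,\qquad T^{\mathsf T}v=\kappa^2\beta .\tag{11}
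$$

Thus $\beta=M^{-1}T^{\mathsf T}\mathbf 1_c$ with $M=\kappa^2+T^{\mathsf T}T$. The $b$-$c$ bonds give $T^{\mathsf T}T\ge J^2$, and $\|h\|\le3rJ$. Hence $J^2\le M\le10r^2J^2$.

We use the standard decay argument for inverses of band matrices [13]. The $k$-th power of $1-M/(10r^2J^2)$ has norm at most $(1-1/(10r^2))^k$ and at most $2k+1$ nonzero entries per row. By the Neumann series, the absolute row sums of $M^{-1}$ are at most $C/J^2$. Therefore

$$
\max_BI\le Cf^2/J^2,\qquad \max_\Lambda I\le Cf^2/\gamma^2 .\tag{12}
$$

*Step 2: bright cells.* Let $\epsilon=4/(4+r^2)$, and call cell $j$ bright if $v(c_j)\ge\epsilon$. Suppose that none of the cells $i-1,i,i+1$ is bright. By (11), $\beta_j>(1-\epsilon)/(rJ)$ in all three, so $v<-2(1-\epsilon)/r$ on both $a$-neighbours of $b_i$. Then

$$
0<\kappa^2\beta_i=(T^{\mathsf T}v)_i<rJ\epsilon-4J(1-\epsilon)/r=0,
$$

a contradiction. Every cell is therefore bright or next to a bright cell.

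In a bright cell $\beta_j\le1/J$. The two $a$-neighbours of $b_j$ then contribute at most $\kappa^2/J-\epsilon J\le-\epsilon J/2$ to $(T^{\mathsf T}v)_j$, so one of them has $|v|\ge\epsilon/(4r)$. Thus the set

$$
\mathcal S=\{y\in A:\ |v_y|\ge\epsilon/(4r)\}
$$

contains $c_j$ and an $a$-neighbour of $b_j$ for every bright $j$.

*Step 3: continuation from $\mathcal S$.* Let $\mathcal E=\{E:J/2\le|E|\le4rJ\}$. We claim that for $E\in\mathcal E$ and every vector $\phi$,

$$
\sum_y|\phi_y|^2\le C\sum_{y\in\mathcal S}|\phi_y|^2+\frac C{J^2}\sum_y|[(h-E)\phi]_y|^2 .\tag{13}
$$

Start from the two sites of $\mathcal S$ attached to a bright $b_j$, and read the components of $(h-E)\phi$ in this order:

1. The component at $c_j$ determines $\phi(b_j)$.
2. The component at $b_j$ determines $\phi$ on the other $a$-neighbour.
3. The components at the two $a$-neighbours determine $\phi(b_{j\pm1})$.
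4. The components at $c_{j\pm1}$ determine $\phi(c_{j\pm1})$.
5. The components at $b_{j\pm1}$ determine $\phi$ on the next $a$-sites.

Each operation divides by a coupling or by $E$. All these values are therefore linear combinations, with coefficients bounded by $C$, of the two starting values and nearby components of $(h-E)\phi/J$. By Step 2 these neighbourhoods cover the chain, and their overlap is bounded. Summing over bright cells gives (13).

*Step 4: time spent in $\mathcal S$.* We turn (13) into a time average, as is done in control theory [15]. For $x\in B$ with basis vector $\mathbf e_x$, put $\phi_E=(h-E-i\kappa)^{-1}\mathbf e_x$. Plancherel's formula gives

$$
P_{xy}=\frac\kappa\pi\int_{\mathbb R}|\phi_E(y)|^2dE .
$$

The spectral measure of $\mathbf e_x$ is supported on $J\le|E|\le3rJ$. For $\kappa\le J/2$, a Lorentzian of half-width $\kappa$ centred there has at least half its weight in $\mathcal E$. Moreover $(h-E)\phi_E$ has norm at most one. Integrating (13) over $\mathcal E$ with weight $\kappa/\pi$ yields

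$$
\tfrac12\le C\sum_{y\in\mathcal S}P_{xy}+C\gamma/J .
$$

For large enough $J/\gamma$ it follows that $(PI)_x\ge cf^2/\gamma^2$.

*Step 5: finite drive.* For small $|u|$, (9) and (12) now give $|\psi_{xx}|\ge c|u|f^2/\gamma^2$. By (8), $I_x\le|\psi_{xx}|+|\chi_{xx}|\le C|\psi_{xx}|$, so that $2|\alpha_x|\varepsilon_1\le\frac14|\psi_{xx}|+C\varepsilon_1^2$. Since $\varepsilon_1^2\le\varepsilon_2$, Eq. (2) implies

$$
\|s_x^2\|\ge\tfrac34|\psi_{xx}|-C\varepsilon_2,\qquad \varepsilon_2=1280\,\frac{|u|f^2}{\gamma^2}\,|u|V^4\mu(1+\mu)^3 .
$$

The last hypothesis therefore gives $\|s_x^2\|\ge c|u|f^2/\gamma^2$. Finally,

$$
n_x\le2I_x+2\varepsilon_1^2\le C\frac{f^2}{\gamma^2}\Big[\frac{\gamma^2}{J^2}+u^2V^2\mu^2(1+\mu)^2\Big].
$$

Taking the ratio and squaring proves (10). ∎

The clean chain has $\beta=J/(\kappa^2+5J^2)$, so (8) gives $g^{(2)}_{xx}\le(1+C|u|J^2/\gamma^2)^2$ at weak drive. In the bunched regime $|u|J^2\gg\gamma^2$, the order $U^2J^4/\gamma^6$ is thus optimal, and hopping disorder costs at most a constant factor.

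We now turn to frequency disorder, with the distribution used in Ref. [6]. Let $\mathbb E$ be the disorder average, and define $\overline\Gamma$ like $\Gamma$, with the numerator and denominator each averaged.

**Theorem 3.** *Take a Lieb chain of any length, with any couplings in $[J,rJ]$. Let the $\delta_x$ be independent and uniform in $[-W/2,W/2]$, with $\gamma\le W\le J$, and let $|u|<1$. Then*

$$
\overline\Gamma\le1+C\,\frac{|u|}{1-|u|}\,\frac{J^2}{\gamma W}.\tag{14}
$$

*Proof.* The errors in (2) are uniform in $\delta$, so the weak-drive limit commutes with $\mathbb E$. Let $\mathcal I_a,\mathcal I_b,\mathcal I_c$ be the sums of $I_x$ over the three kinds of site. Equation (1) at the $b$-sites and at the $a$-sites, none of which is driven, gives

$$
\mathcal I_c\le C(\mathcal I_a+\mathcal I_b),\qquad \sum_i\delta_{a_i}^2I_{a_i}\le4r^2J^2\mathcal I_b .\tag{15}
$$

Fix all detunings except the one at a site $a$. The Schur complement formula gives $\alpha_a=q/(\delta_a-\zeta)$, where $q$ and $\zeta$ do not depend on $\delta_a$ and $\mathrm{Im}\,\zeta\ge\kappa$. Consider $\ell(z)=|z-\zeta|^{-2}$ on $[-W/2,W/2]$.

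If $|\zeta|\ge W$, then $\ell$ varies by at most a factor 9, and $\int z^2\ell\ge(W^2/108)\int\ell$. If $|\zeta|<W$, then $\int\ell\le2\pi/\gamma$ and $\int z^2\ell\ge W/27$. In both cases

$$
\mathbb E\,\delta_a^2I_a\ge\frac{\gamma W}{54\pi}\,\mathbb EI_a .
$$

With (15), this gives $\mathbb E\sum_\Lambda I_x\le C\,\frac{J^2}{\gamma W}\,\mathbb E\,\mathcal I_b$. Averaging (8) proves (14). ∎

Under the hypotheses of Theorem 2, the same chain without frequency disorder has $\Gamma\ge c|u|J^2/\gamma^2$. Frequency disorder therefore degrades the bunching once $W$ exceeds a fixed multiple of $\gamma$, however large $J$ and $L$ are.

So far the drive or the nonlinearity has been small. We now let both be arbitrary. Fix a bipartite lattice, put $h=Jt$, and let $J\to\infty$. Let $\sigma_m$, $m=1,\dots,|B|$, be the singular values of the $A\times B$ block of $t$, with real singular vectors $p_m$ on $A$ and $q_m$ on $B$. We call $t$ *nonresonant* if

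$$
\sum_mk_m\sigma_m\ne0\quad\text{for all integer vectors with } 0<\sum_m|k_m|\le4 .
$$

The clean lattice of Ref. [6] is nonresonant, with $\sigma=1,\sqrt5$. So is almost every Lieb chain. Indeed, the product of all these sums is symmetric and even in the $\sigma_m$, hence a polynomial in the couplings. It is nonzero when the $a$-$b$ couplings vanish and the others are rationally independent.

Assume that $t$ is nonresonant. Let $\Pi$ project onto the flat band $\ker t$, whose vectors vanish on $B$. Let $\Pi_2$ project onto the symmetric tensors in $\ker t^{(2)}$. These are spanned by flat-band pairs and by the tensors $p_m\otimes p_m-q_m\otimes q_m$. Taking Schur complements in (1), we find $\alpha\to\varphi=\Pi\varphi$ and $\chi\to\chi^\infty=\Pi_2\chi^\infty$, where

$$
\Pi(\delta-i\kappa)\varphi=-\Pi F,\qquad \Pi_2(\delta^{(2)}+U\Theta-i\gamma)\chi^\infty=-U\Pi_2\Theta(\varphi\otimes\varphi).\tag{16}
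$$

The $A$-components of (1) also give $J\alpha_B\to\theta$, where $t\theta=-F-(\delta-i\kappa)\varphi$. Hence, for dark sites with $\theta_x\theta_y\ne0$,

$$
\lim_{J\to\infty}\lim_{f\to0}J^{-4}g^{(2)}_{xy}=\Big|\frac{\chi^\infty_{xy}}{\theta_x\theta_y}\Big|^2 .\tag{17}
$$

Each $p_m\otimes p_m-q_m\otimes q_m$ is an eigenvector of $\Pi_2\delta^{(2)}\Pi_2$, with eigenvalue $\bar\delta_m=\sum_z[p_m(z)^2+q_m(z)^2]\delta_z$. For $x,y\in B$ we thus have

$$
\chi^\infty_{xy}=\frac U2\sum_mq_m(x)q_m(y)\,\frac{\sum_zp_m(z)^2\varphi_z^2}{\bar\delta_m-i\gamma}+O(U^2).\tag{18}
$$

For the clean two-cell lattice, these formulas give $\sqrt{g^{(2)}_{11}}\simeq\frac{112}5|U|J^2/\gamma^3$ and $\sqrt{g^{(2)}_{12}}\simeq\frac{48}5|U|J^2/\gamma^3$. Near that lattice (17) is smooth in $t$. Hopping disorder of width $W$ therefore changes both the on-site and the non-local function by a relative amount $O(W/J)$, whereas frequency disorder enters through $W/\gamma$.

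Now keep the drive fixed. By (5), all moments are bounded uniformly in $J$, so they converge along subsequences. We write $\lim_{J\to\infty}$ for any such limit, and define

$$
N_B=\sum_{x\in B}n_x,\qquad G_B=\sum_{x,y\in B}\|s_xs_y\|^2,\qquad g^{(2)}_B=G_B/N_B^2 .
$$

The last quantity is the correlation function of the light collected from all dark sites.

**Theorem 4.** *Let $t$ be nonresonant. For all $U$, $F$ and $\delta$, in the limit $J\to\infty$,*

$$
G_B\ge\tfrac12N_B,\qquad 2N_B\le\min\{\nu,\ 4u^2\nu^2(1+\nu)\}.
$$

*If $\chi^\infty$ does not vanish identically on $B\times B$, then $N_B>0$ and*

$$
g^{(2)}_B\ge\frac1{2N_B}\ge\max\Big\{\frac1\nu,\ \frac1{4u^2\nu^2(1+\nu)}\Big\}.\tag{19}
$$

*This condition does not depend on the drive strength. If $\Pi F\ne0$, then for $\delta=0$ and for almost every $\delta$ it holds for all but finitely many $U$.*

*Proof.* Let $\omega$ be the limiting expectation, a positive functional on polynomials. Define

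$$
e_{m\pm}=\frac1{\sqrt2}\sum_x(p_m\pm q_m)(x)\,s_x,\qquad n_{m\pm}=e_{m\pm}^\dagger e_{m\pm},\qquad Q_m=n_{m+}-n_{m-}.
$$

The hopping operator is $J\hat t$ with $\hat t=\sum_m\sigma_mQ_m$. Write $\hat H=J\hat t+\hat H_0$ and $\mathcal L=iJ[\hat t,\cdot\,]+\mathcal L_0$. For a polynomial $X$ expanded in normal modes, let $X^0$ be the sum of its monomials that commute with $\hat t$. Dividing the stationarity condition by $J$ gives $\omega([\hat t,X])=0$. Hence

$$
\omega(X)=\omega(X^0),\qquad \omega(\mathcal L_0X^0)=0 .\tag{20}
$$

*The inequalities.* Since $\hat H_0$ has degree at most four, nonresonance implies that $(\hat H_0)^0$ commutes with every $Q_m$. Only the losses then enter (20) for $Q_m$ and $Q_m^2$. They give

$$
\omega(n_{m+})=\omega(n_{m-})=:\bar n_m,\qquad \omega(Q_m^2)=\bar n_m .
$$

With $S_m=\|e_{m+}^2\|^2+\|e_{m-}^2\|^2$, the second relation reads $2\omega(n_{m+}n_{m-})=\bar n_m+S_m$. This is the analogue of Graham's identity for the twin beams of a parametric oscillator [16].

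The operators $\hat q_m=(e_{m+}-e_{m-})/\sqrt2$ form a complete set of modes on $B$. By (20), $\|\hat q_m\|^2=\bar n_m$ and $\|\hat q_m^2\|^2=S_m/4+\omega(n_{m+}n_{m-})$. Therefore

$$
G_B=\tfrac12N_B+\tfrac34\sum_mS_m+\sum_{m\ne m'}\|\hat q_m\hat q_{m'}\|^2\ \ge\ \tfrac12N_B .\tag{21}
$$

The total population of the modes $e_{m\pm}$ is $2N_B$, which is at most $\nu$ by (5). Since $\varphi$ has no component on these modes, it is also at most $\sum_x\|d_x\|^2$. By (4) with $w\equiv1$, followed by (5), this sum is at most $4u^2(\nu^2+\nu^3)$.

*Positivity of $N_B$.* Call $X$ null if $\omega(X^\dagger X)=0$. By Cauchy-Schwarz, the null polynomials form a left ideal. Let $\mathcal P$ be the space of polynomials of degree at most two in the annihilation operators that commute with $\hat t$. For $X\in\mathcal P$, normal ordering gives

$$
Z:=(\mathcal L_0X)^0=\mathcal KX+\sum_xs_x^\dagger Z_x,
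$$

where $\mathcal K$ maps $\mathcal P$ to itself and the $Z_x=[s_x,Z]$ contain only annihilation operators.

Suppose that $X$ is null. Applying (3) and (20) to $X^\dagger Z$ shows that $Z$ is null. Applying them to $Z^\dagger Z$ shows that each $Z_x$ is null. Hence $\mathcal KX$ is null.

The map $\mathcal K$ does not raise the degree, and its diagonal block in degree $k$ is $-k\kappa$ plus an anti-Hermitian matrix. Thus zero is a simple eigenvalue, with eigenvector $1$. Its spectral projector is a polynomial in $\mathcal K$ and has the form $X\mapsto\Phi(X)1$. Since $1$ is not null, $\Phi$ vanishes on the null elements of $\mathcal P$.

The conditions $\Phi(1)=1$ and $\Phi\circ\mathcal K=0$ are equivalent to (16), with $\Phi$ taking the values $\varphi$ in degree one and $\varphi\otimes\varphi+\chi^\infty$ in degree two. If $N_B=0$, every $e_{m+}e_{m-}$ is null. Then $\chi^\infty$ is orthogonal to every $p_m\otimes p_m-q_m\otimes q_m$, so it vanishes on $B\times B$.

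*The condition on $\chi^\infty$.* At $\delta=0$ we have $\varphi=-i\Pi F/\kappa$, and the numerators in (18) add up to

$$
-\kappa^{-2}\sum_z(1-\Pi_{zz})(\Pi F)_z^2 .
$$

This is nonzero, because $\Pi_{zz}<1$ at a site that is not isolated. The first-order term in (18) is rational in $\delta$, so it is also nonzero for almost every $\delta$. Finally, $\chi^\infty$ is rational in $U$, which leaves finitely many exceptional values. ∎

The last bound in (19) involves neither the hoppings nor the cavity frequencies. For the two-cell lattice with the values $U=0.1\gamma$ and $f=0.5\gamma$ of Ref. [6], we have $\nu=2$ and $g^{(2)}_B\ge25/12$, above the thermal value.

Our last result gives the exact dependence on strong frequency disorder in both regimes.

**Theorem 5.** *Fix a nonresonant Lieb chain and $U\ne0$, and let $\delta=W\xi$. For almost every $\xi$ there are constants $0<\Xi,\Xi'<\infty$ such that, as $W\to\infty$,*

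$$
\lim_{J\to\infty}\lim_{f\to0}J^{-4}g^{(2)}_B\sim\Xi\,\frac{U^2}{W^6},\qquad
\lim_{f\to0}\lim_{J\to\infty}f^4g^{(2)}_B\sim\Xi'\,\frac{W^6}{U^2}.\tag{22}
$$

*The first law also holds for $g^{(2)}_{xx}$ at each dark site, with its own constant.*

*Proof.* Let $\Sigma=\sum_{x,y\in B}|\chi^\infty_{xy}|^2$, which is proportional to $f^4$. As in (17), the first limit equals $\Sigma/(\sum_B|\theta_x|^2)^2$.

For the second, Proposition 1 with $w\equiv1$ gives $G_B=\Sigma+O(f^5)$ at $J=\infty$. The operators $e_{m\pm}^2$ and $\hat q_m\hat q_{m'}$ ($m\ne m'$) involve no flat-band modes, and their coefficient tensors are orthogonal to the range of $\Pi_2$. They are therefore contractions of $d\otimes d-\chi^\infty$ and have norm $O(f^3)$. Equation (21) gives $N_B=2G_B+O(f^6)$, so the second limit equals $f^4/(4\Sigma)$.

By (16), $\varphi$, $\theta$ and $\chi^\infty/U$ are rational and homogeneous in $(\delta,\gamma,U)$, of degrees $-1$, $0$ and $-3$. The matrices $\Pi\xi\Pi$ and $\Pi_2\xi^{(2)}\Pi_2$ are invertible on the ranges of $\Pi$ and $\Pi_2$ for $\xi\equiv1$, hence for almost every $\xi$. Thus $\theta$ and $W^3\chi^\infty/U$ converge to their values at $(\xi,0,0)$. It remains to show that $\theta_x$ and $\chi^\infty_{xx}/U$, evaluated there, are not identically zero in $\xi$.

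For $\theta_x$, take $\xi=0$ on the $c$-site attached to $x$ and $\xi=1$ elsewhere. Then $\Pi\xi\Pi$ is still positive definite on the flat band, and the equation at that site reads $t_{cx}\theta_x=-f\ne0$.

For $\chi^\infty_{xx}$, take $\xi\equiv1$, so that $\varphi=-\Pi F$. The flat-band vector equal to $-1$ on all $a$-sites is positive on all $c$-sites, so $F\cdot\Pi F>0$. Hence $\varphi$ is nonzero on some $c_j$. Because $t\varphi=0$, it is also nonzero on an $a$-neighbour of $b_j$. No $p_m$ vanishes on both of these sites, since the recursion of Step 3, continued around the ring, would force the eigenvector $p_m+q_m$ to vanish. Every numerator in (18) is therefore positive, and so is $\chi^\infty_{xx}/U$. ∎

The two laws have a common origin. Frequency disorder reduces the pair amplitude as $W^{-3}$. When the dark-site density is dominated by coherent leakage, of order $f^2/J^2$, fewer pairs mean weaker bunching. When it is dominated by the pairs themselves, fewer pairs mean a dimmer and more strongly bunched signal.

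## 4 Conclusions

We have proved that dark-site bunching withstands hopping disorder on Lieb chains of any length, at every site and for every realization with a bounded ratio of couplings. The mechanism is the positivity of the pair propagator, which holds on every bipartite lattice with real hoppings and resonant drive. Frequency disorder degrades the weak-drive bunching on the scale of the linewidth. At large hopping and fixed drive, a twin-beam identity protects the bunching against frequency disorder as well, with no linearization or fine tuning.

The constants in Theorem 2 are not optimized, and its range of drives is conservative. In particular, the point $U=0.1\gamma$, $J=3\gamma$, $f=0.5\gamma$ of Ref. [6] is reached by our theorems only after lowering $f$ or raising $J$. Site-by-site bounds in two dimensions, size-independent bounds on individual non-local correlations, and the optimal exponent in (14) remain open.
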